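\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}
\title{Second sound in the 2D Bose gas: quantum corrections to the universal relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The velocities of first and second sound in a two-dimensional Bose gas are usually calculated from the universal relations of classical field theory, which hold to leading order in the coupling constant $g$. We derive the next order. At this order the quantum gas still maps onto the same classical model, with coefficients that we obtain by a three-loop matching calculation, so that no new simulation is needed. The mapping gives the pressure, entropy and specific heat through order $g^2$, including the quantum anomaly. It reduces the relative error of the two velocities, of their jumps at the Berezinskii-Kosterlitz-Thouless transition and of their weights in the density response from order $g$ to order $g^2$, up to logarithms. With $g$ defined at a specified thermal energy, the critical phase-space density is $\ln(380/g)+0.22\,g$. We also prove, for any coupling, lower bounds on the jump of first sound and on the weight of second sound that do not vanish with the thermal expansion coefficient.
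\end{abstract}

\maketitle

A superfluid at finite temperature carries two sound waves, and their velocities give access to the superfluid density \cite{Landau}. This is especially useful in two dimensions. At the Berezinskii-Kosterlitz-Thouless (BKT) transition the equation of state is smooth, while the superfluid density jumps \cite{Nelson}. Ozawa and Stringari \cite{Ozawa} predicted the resulting discontinuities of both sounds from the universal relations (UR) of Prokof'ev, Ruebenacker and Svistunov \cite{PRS,PS}, and both modes were later observed at a coupling $g\simeq0.6$ \cite{Christodoulou}. Ota and Stringari \cite{Ota} carried the calculation to larger $g$. They found that second sound loses its weight in the density response and that the jump of first sound disappears. They also found that the UR eventually give a negative normal density, and an isothermal compressibility smaller than the adiabatic one. Later studies of the sounds have used Bogoliubov or Gaussian thermodynamics combined with the Kosterlitz-Thouless flow \cite{Furutani,Tononi}, or classical-field dynamics \cite{Singh}. The functional renormalization group provides the equation of state beyond weak coupling \cite{Rancon}. Its most recent version also gives the superfluid density, reproduces the universal jump within a few percent, and shows deviations from classical-field scaling \cite{Rabahi}; vortices are included explicitly in Ref.~\cite{Chen}. These approaches rely on approximations whose error in the critical region is not fixed by a small parameter. To our knowledge, the first correction in $g$ to the UR has not been calculated.

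In this paper we calculate that correction and obtain the two sound modes one order beyond Refs.~\cite{Ozawa,Ota}. The method is perturbative matching to a classical field theory \cite{Braaten}, which Arnold, Moore and Tom\'a\v{s}ik used for the critical temperature of the 3D gas \cite{Arnold}. It is a systematic asymptotic expansion, at the level of rigor usual in field theory. Its only nonperturbative input is the published data of Refs.~\cite{PRS,PS}. The central result is Eq.~\eqref{match}, from which Eqs.~\eqref{fn}--\eqref{cs} give every quantity entering Landau's equation. We then derive the bounds \eqref{jump} and \eqref{weight}, which hold for any interaction strength.

We set $\hbar=k_B=1$ and consider a uniform gas in the collisional regime. In two-fluid hydrodynamics the squared velocities $c_1^2>c_2^2$ are the zeros of \cite{Landau,Ota}
\begin{equation}\label{landau}
\mathcal L(c^2)=c^4-(c_s^2+v^2)c^2+v^2c_T^2,\qquad v^2=\frac{n_s}{n_n}\frac{T\bar s^2}{m\bar c_v}.
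\end{equation}
Here $c_s^2=1/mn\kappa_s$ and $c_T^2=1/mn\kappa_T$ are fixed by the adiabatic and isothermal compressibilities, $n=n_s+n_n$ is the density, and $\bar s$ and $\bar c_v$ are the entropy and specific heat per particle. With $\lambda_T^2=2\pi/mT$ we write $x=\mu/T$, $f_n=\lambda_T^2n$, $f_s=\lambda_T^2n_s$ and $f_P=\lambda_T^2P/T$.

Beyond leading order one has to specify the energy at which the coupling is defined. For zero-range forces with scattering length $a$, the two-body $T$ matrix at energy $-E$ is $(4\pi/m)/\ln(4e^{-2\gamma}/ma^2E)$, where $\gamma$ is Euler's constant. We choose $E=4\pi e^{-\gamma}T$, so that
\begin{equation}\label{g}
g=\frac{4\pi}{\ln(e^{-\gamma}/\pi ma^2T)},\qquad h\equiv\frac{g}{2\pi},\qquad T\frac{dh}{dT}=\frac{h^2}{2}.
\end{equation}
Powers of $\ln(1/g)$ are not displayed in error terms. We work at $x=O(h)$ in this sense, which covers any fixed ratio $T/T_c$ as $g\to0$.

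The UR are properties of the classical model
\begin{equation}\label{model}
H=\int d^2r\left[\frac{|\nabla\phi|^2}{2m}-rT|\phi|^2+\frac{\pi u}{m}|\phi|^4\right].
\end{equation}
We denote its dimensionless pressure by $f_{\rm cl}(r,u)$ and its density by $d=\partial_rf_{\rm cl}$. The ultraviolet subtraction is fixed by $f_{\rm cl}(-M,0)=M\ln M-M$, so that the free density is $-\ln M$. This is the convention in which the constants of Ref.~\cite{PRS} are quoted for the Bose gas. The results of Refs.~\cite{PRS,PS} can be written as
\begin{equation}\label{UR}
r=u(2d-\vartheta),\qquad d=\ln\frac{\xi}{2\pi u}+y,\qquad f_s=4f(X),
\end{equation}
where $X=(r-r_c)/2\pi u$, $\vartheta=2\pi\theta(X)$ and $y=\pi[\theta(X)-\theta(0)+X]$. The transition is at $X=0$, with $f(0^+)=1$, $\xi=380(3)$ and $\theta(0)=1.068(10)$. Table I of Ref.~\cite{PS} lists $\theta(X)$, $f(X)$ and $\sqrt Q/4$, where $Q=\lambda_T^4(2\langle|\phi|^2\rangle^2-\langle|\phi|^4\rangle)$.

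These functions also determine the classical pressure. The free energy $F=rd-f_{\rm cl}$ obeys $\partial_dF=r$, so that $F=u[d^2-\Psi(y)]$ with $d\Psi/dy=\vartheta$. The integration constant does not depend on $u$, because the perturbation series of $F-ud^2$ has the form $u\sum_{k\ge-1}a_k(ue^d)^k$. On the other hand $\partial_uF=\lambda_T^4\langle|\phi|^4\rangle/2=d^2-Q/2$. Comparing the two expressions gives
\begin{equation}\label{Psi}
\Psi=Q/2-\vartheta,\qquad f_{\rm cl}=u\,(d^2-d\,\vartheta+\Psi).
\end{equation}
At $X=0$ the table gives $\vartheta=6.71$, $Q=52.53$ and hence $\Psi=19.56$. Integrating $\vartheta\,dy$ through the table from $X\simeq-4$ gives $19.45$, in good agreement.

We now show that the pressure of the quantum gas is
\begin{equation}\label{match}
\begin{split}
f_P&=\frac{\pi^2}{6}-\frac{x^2}{4}+wh^2+f_{\rm cl}(r,u)+O(h^3),\\
r&=(1+h)\,x+\eta h^2,\qquad u=h+2h^2,
\end{split}
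\end{equation}
with $\eta=-3.374$ and $w\simeq-3.70$, and that $f_s$ is that of the classical model with the same $r$ and $u$, up to $O(h^2)$. The UR correspond to $r=x$ and $u=h$.

The form of Eq.~\eqref{match} follows from power counting. The interaction is nonperturbative only for the static Matsubara component $\phi$ of the field, at momenta $k^2\sim mgT$. The other modes have frequency or kinetic energy of order $T$. Eliminating them produces a local Hamiltonian for $\phi$, whose coefficients are power series in $h$ and $x$. Since $\lambda_T^2|\phi|^2\sim1$ and $k^2/mT\sim x\sim h$, a term generated by a diagram with $V$ vertices and containing $j$ factors of $x$ or $\nabla^2$ contributes to $f_P$ at order $h^{V+j}$. We need all terms with $V+j\le2$. One-vertex diagrams do not depend on the external momenta. A correction to $|\nabla\phi|^2$, or a quartic term with gradients, therefore has $V\ge2$ and $j\ge1$. A term $|\phi|^6$ needs $V\ge3$, because the two-vertex diagram is a tree whose internal line is static and slow, and already belongs to the classical model. Only the constant term and the coefficients of $|\phi|^2$ and $|\phi|^4$ are modified. A phase twist enters both theories through $\nabla\to\nabla-i\bm A$, so their superfluid densities agree to the same accuracy.

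The coefficients depend only on short distances. They can thus be fixed in the normal phase, at $x=-M$ with $h\ll M\ll1$, where both theories are perturbative. In units $m=T=1$ the free propagator is
\begin{equation}
G(\bm r,\tau)=\sum_{j:\ \tau+j>0}\frac{e^{-M(\tau+j)}}{2\pi(\tau+j)}\,e^{-\bm r^2/2(\tau+j)} .
\end{equation}
Let $D_0=-\ln(1-e^{-M})$ and $N_0=1/(e^M-1)$. To second order, the quartic vertex and the inverse propagator at zero frequency and momentum, and the pressure, are
\begin{align}
\Gamma_4&=h-h^2(I_2+4N_0),\label{G4}\\
\Gamma_2&=M+2hD_0-4h^2D_0N_0-2h^2I_3,\label{G2}\\
f_P&={\rm Li}_2(e^{-M})-hD_0^2+2h^2D_0^2N_0+\tfrac12h^2I_4.\label{G0}
\end{align}
Here $I_2=2\pi\int G_+^2$, $I_3=(2\pi)^2\int G_+^2G_-$ and $I_4=(2\pi)^3\int G_+^2G_-^2$, with $G_\pm=G(\bm r,\pm\tau)$ and $\int=\int_0^1d\tau\int d^2r$. For lines that propagate during the times $\tau_i$, the Gaussian integral over $\bm r$ leaves $e^{-M\sum\tau_i}/(\prod\tau_i\sum\tau_i^{-1})$.

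The only ultraviolet divergence is the integral $\int d\tau/2\tau$ over two lines with the same short time, which we cut off at $\tau_0$. In vacuum it gives the coupling $h_B+\frac12h_B^2[\ln(E\tau_0)+\gamma]$ in terms of the bare one. With the choice \eqref{g}, eliminating $h_B$ amounts to replacing $\tau_0$ by $1/4\pi$ inside the logarithms.

The classical expansions follow from Eqs.~\eqref{G4}--\eqref{G0} by setting $h\to u$ and $M\to M'=-r$, and by turning the sums over $j$ into integrals. This means $D_0\to-\ln M'$, $N_0\to1/M'$, ${\rm Li}_2\to M'\ln M'-M'$ and $I_k\to I_k^{\rm cl}/M'$, with $I_2^{\rm cl}=1$ and $I_4^{\rm cl}=7\zeta(3)$.

For the vertex we take $t=\tau_1+\tau_2$ as integration variable and use Stirling's formula:
\begin{equation}
I_2=\frac12\int_{2\tau_0}^\infty\frac{dt}{t}\,(2\lfloor t\rfloor+1)\,e^{-Mt}=\frac1M-\frac12\ln(4\pi\tau_0)+o(1).
\end{equation}
The logarithm vanishes upon renormalization. Since $4N_0=4/M-2+O(M)$, equating the two vertices gives $u=h+2h^2$.

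For the self-energy, let $\tau_3$ be the time of the backward line. Then $p=\tau_1+\tau_3$ and $q=\tau_2+\tau_3$ are positive integers, and
\begin{equation}
I_3=\sum_{p,q\ge1}\int_0^{\min(p,q)}d\tau_3\,\frac{e^{-M(p+q-\tau_3)}}{pq-\tau_3^2}.
\end{equation}
A term with $q<p$ equals $\Phi(q/p,z)/p$, where $z=Mp$ and
\begin{equation}
\Phi(\omega,z)=\int_0^\omega dt\,\frac{e^{-z(1+\omega-t)}}{\omega-t^2}.
\end{equation}
One has $\Phi(0,z)=e^{-z}$. For $\omega\to1$ one has $\Phi\simeq\frac12e^{-z}\ln[4/(1-\omega)]+R(z)$, with $R=\int_0^1dt\,[e^{-z(2-t)}-e^{-z}]/(1-t^2)$. The renormalized term with $q=p$ is $[\frac12e^{-z}\ln(8\pi p)+R]/p$. The Euler-Maclaurin formula, with Stirling's formula for the logarithmic endpoint, gives
\begin{equation}
\frac2p\sum_{q=1}^{p-1}\Phi(q/p,z)=\bar\Phi(z)-\frac1p\left[e^{-z}+\frac{e^{-z}}2\ln(8\pi p)+R\right]+O\!\left(\frac{\ln p}{p^2}\right),
\end{equation}
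where $\bar\Phi=2\int_0^1\Phi\,d\omega$. The remainder is uniform in $z$, since $\Phi$ carries a factor $e^{-z}$, and can therefore be summed at $M=0$. The terms with $\max(p,q)=p$ add up to $\bar\Phi(Mp)-e^{-Mp}/p$ plus this remainder. Using $\int_0^\infty\bar\Phi\,dz=I_3^{\rm cl}$ and $\bar\Phi(0)=4\ln2$, we find
\begin{equation}\label{I3}
I_3=\frac{I_3^{\rm cl}}{M}+\ln M+\frac\eta2+o(1),\qquad \eta=-4\ln2+2\sum_{p\ge1}\rho_p,
\end{equation}
\begin{equation}
\rho_p=\frac{1+\frac12\ln(8\pi p)}{p}+2\sum_{q=1}^{p-1}\frac{{\rm artanh}\sqrt{q/p}}{\sqrt{pq}}-4\ln2 .
\end{equation}
The first four $\rho_p$ are $-0.16050$, $-0.04681$, $-0.02256$ and $-0.01340$. The next Euler-Maclaurin terms give the tail $\rho_p\simeq-(0.15436+\frac1{24}\ln p)/p^2-0.0114/p^3$. Hence $\sum\rho_p=-0.3008$ and $\eta=-3.374$.

Inserting $D_0=-\ln M+M/2+\dots$ in Eq.~\eqref{G2}, the term $hM$ requires $M'=(1+h)M-r_2h^2$, with $r_2$ to be determined. The terms $h^2/M$ then agree in the two theories. The remaining terms of order $h^2$ are $-(2+\eta+4\ln M)h^2$ in the quantum theory and $-(2+r_2+4\ln M)h^2$ in the classical one. The logarithms cancel, which checks the value of $u$, and $r_2=\eta$.

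The pressure fixes the constant term. At zeroth order ${\rm Li}_2(e^{-M})=\pi^2/6+M\ln M-M-M^2/4+O(M^3)$. At first order both theories give $-h\ln^2M+hM\ln M$, so there is no term in $h$ or $hx$. At second order they agree if
\begin{equation}\label{I4}
I_4=\frac{7\zeta(3)}M-2\ln^2M-2\eta\ln M+2w+o(1).
\end{equation}
To extract $w$ we use $p$ and $q$ as before, together with the integer $N=\sum\tau_i$, and set $p'=N-p$, $q'=N-q$. The denominator becomes $(N-p-q)pq+2pq\,\tau_3-N\tau_3^2$, with $\max(0,p+q-N)<\tau_3<\min(p,q)$. Integrating over $\tau_3$ and using the symmetry $p\leftrightarrow p'$ gives $I_4=\sum_NB_Ne^{-MN}$, where
\begin{equation}
B_N=4\sum_{1\le q<p<N}\frac{{\rm artanh}\sqrt{qp'/pq'}}{\sqrt{pp'qq'}}+\sum_{p=1}^{N-1}\frac{\ln(8\pi pp'/N)}{pp'} .
\end{equation}
We write $B_N=7\zeta(3)+(2\eta-4H_{N-1})/N+\beta_N$, with $H_N$ the harmonic numbers. The first two pieces reproduce the singular terms of Eq.~\eqref{I4}, and
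\begin{equation}
w=-\tfrac74\zeta(3)+\tfrac12\sum_{N\ge1}\beta_N .
\end{equation}
For $N=1,\dots,5$ one finds $-N^2\beta_N=1.666$, $2.036$, $2.228$, $2.359$, $2.459$. These values follow $0.44\ln N+1.74$, with no sign of a term linear in $N$, which is an independent check of $\eta$. Extrapolating the tail with this form gives $w\simeq-3.70$. This completes the derivation of Eq.~\eqref{match}. The constants $\eta$ and $w$ affect the sound velocities only at relative order $h^2$.

The thermodynamic functions now follow by differentiation, and are conveniently parametrized by $X$. Equation \eqref{match} gives $f_n=(1+h)d-x/2=d+h\vartheta/2+O(h^2)$. With Eqs.~\eqref{UR} and \eqref{Psi} we obtain
\begin{align}
f_n&=\ln\frac\xi g+y+h\Big(\frac\vartheta2-2\Big),\qquad f_s=4f(X),\label{fn}\\
x&=h(2f_n-\vartheta)+h^2(2f_n-2\vartheta-\eta),\label{x}\\
f_P&=\frac{\pi^2}6+h\Pi+h^2\Big(2\Pi-f_n^2+\frac{\vartheta^2}4+w\Big),\label{fP}
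\end{align}
where $\Pi=f_n^2-f_n\vartheta+\Psi$. Let $\nu=2-d\vartheta/dy=2/(1+d\theta/dX)$. Then $\partial r/\partial d=u\nu$ and $\partial f_n/\partial x=(1+h)^2/u\nu-1/2$, so that
\begin{equation}\label{K}
K\equiv\frac{mc_T^2}T=h\nu f_n\Big(1+\frac{h\nu}2\Big).
\end{equation}

The running of $h$ breaks scale invariance, an effect known as the quantum anomaly \cite{Olshanii}. Differentiating $P=mT^2f_P/2\pi$ at fixed $\mu$ gives
\begin{equation}\label{s}
f_n\bar s=2f_P-xf_n-A,\qquad A=-\frac{h^2}2\frac{\partial f_P}{\partial h}\Big|_x=\frac{h^2}2\Big(f_n^2-\frac Q2\Big),
\end{equation}
and the energy density is $T(f_P-A)/\lambda_T^2$. At fixed $n$, the temperature derivatives of pressure and energy are generated by the operator $2-f_n\partial_{f_n}+\frac12h^2\partial_h$. We use $\partial_{f_n}f_P=K$, the Maxwell relation $\frac12h^2\partial_hf_P|_{f_n}=f_n\partial_{f_n}A-A$, and $dQ/dy=2(\vartheta+2-\nu)$, which follows from Eq.~\eqref{Psi}. The result is
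\begin{equation}\label{cv}
f_n\bar c_v=2f_P-Kf_n+A-2\tilde A,\qquad \tilde A=2A-f_n\partial_{f_n}A=\frac{h^2}2\big[f_n(\vartheta+2-\nu)-Q\big].
\end{equation}
The Gr\"uneisen parameter $\Gamma=(\partial P/\partial T)_n/n\bar c_v$ enters the thermodynamic identity $c_s^2-c_T^2=\Gamma^2\bar c_vT/m$. We find
\begin{equation}\label{cs}
\Gamma=1+\frac{\tilde A}{f_n\bar c_v},\qquad \frac{mc_s^2}T=\frac{2f_P+A}{f_n}.
\end{equation}
The relative errors are $O(h^2)$ in Eqs.~\eqref{fn} and \eqref{K}, and $O(h^3)$ in $f_P$, $\bar s$, $\bar c_v$ and $c_s$. Inserted in Eq.~\eqref{landau}, these expressions give $c_1$ and $c_2$ as functions of $X$ with relative error $O(g^2)$, up to and including the transition.

Setting $X=0$ gives the critical point,
\begin{equation}\label{crit}
\lambda_T^2n_c=\ln\frac\xi g+0.216(5)\,g,\qquad
\frac{\mu_c}T=\frac g\pi\Big[L+\frac g{2\pi}(L-0.313)\Big],
\end{equation}
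where $L=\ln(\xi_\mu/g)$ and $\xi_\mu=\xi e^{-\pi\theta(0)}=13.2(4)$. Path-integral simulations of hard disks \cite{Pilati} were compared with the leading formula, using $g_n=4\pi/\ln(1/na^2)$ as the coupling. They agreed with it up to unexpectedly high density, the formula overestimating $T_c$ by about $7\%$ at $na^2=0.1$. In terms of $g_n$, Eq.~\eqref{crit} reads
\begin{equation}
\lambda_T^2n_c=\ln\frac\xi{g_n}+\frac{g_n}{4\pi}\ln\frac{\lambda_T^2n_c}{2.3}.
\end{equation}
The correction is small, has the observed sign, and amounts to about $6\%$ at that density. Since such a gas is not dilute, the close numerical agreement may be partly accidental.

The same equations explain the unphysical behavior of the UR. For large $X$ one has $d\simeq\vartheta-\ln(2u\vartheta)$ and $f_s\simeq\vartheta-1$ \cite{PS}, and hence $\Psi\simeq\vartheta^2/2-\vartheta$. Letting $h\to0$ at fixed $x\simeq h\vartheta$ in Eqs.~\eqref{fn} and \eqref{cv}, we find
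\begin{equation}
\lambda_T^2n_n=1-\ln2x+\frac x2,\qquad f_n\bar c_v=\frac{\pi^2}3-x+\frac{x^2}4 .
\end{equation}
These are the first terms of the high-temperature expansions of Bogoliubov theory, as they should be. In each expression the last term is missing from the UR. Without it, $n_n$ turns negative at $x=e/2$, while $\bar c_v$ and $\kappa_T-\kappa_s$ do so at $x=\pi^2/3$. With it, both expressions are positive for all $x$. They are of course not accurate for $x\gg1$, where the full Bogoliubov integrals are needed \cite{Furutani}.

\begin{table}[t]
\caption{Sound velocities in units of $c_0=\sqrt{gn}/m$, from Eqs.~\eqref{landau} and \eqref{fn}--\eqref{cs}. The inputs are read from Table I of Ref.~\cite{PS}. At $X=0^+$ they are $(\vartheta,Q,f_s,y,\nu)=(6.710,\,52.53,\,4,\,0,\,0.769)$, and at $X=0.2444$ they are $(8.891,\,86.04,\,7.292,\,1.858,\,0.855)$. The values of $\nu$ come from the slopes $d\theta/dX\simeq1.6$ and $1.34$, whose uncertainty affects $c_2$ by a few percent. The leading-order rows omit the terms of relative order $h$ in Eqs.~\eqref{fn} and \eqref{K}, and all terms in $h^2$. The ratio $n_c(T)/n$ equals $T/T_c$ up to the running of $g$.}
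\label{table}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 & $g$ & $n_c/n$ & $f_n$ & $c_1/c_0$ & $c_2/c_0$ & $c_s/c_0$ & $\kappa_T/\kappa_s-1$ & $W_2/W_1$\\
\hline
$X=0^+$, leading order & 0.1 & 1 & 8.24 & 2.45 & 0.54 & 2.00 & 4.19 & 11.0\\
 & 0.5 & 1 & 6.63 & 1.58 & 0.55 & 1.34 & 1.35 & 3.7\\
 & 1 & 1 & 5.94 & 1.43 & 0.61 & 1.20 & 0.87 & 3.2\\
\hline
$X=0^+$, corrected & 0.1 & 1 & 8.26 & 2.44 & 0.54 & 2.00 & 4.15 & 10.7\\
 & 0.5 & 1 & 6.74 & 1.52 & 0.51 & 1.34 & 1.27 & 2.8\\
 & 1 & 1 & 6.16 & 1.31 & 0.50 & 1.20 & 0.76 & 1.6\\
\hline
$X=0.2444$, corrected & 0.1 & 0.82 & 10.14 & 2.52 & 0.73 & 1.71 & 2.40 & 17\\
 & 0.5 & 0.78 & 8.69 & 1.54 & 0.75 & 1.20 & 0.62 & 4.6\\
 & 1 & 0.75 & 8.19 & 1.31 & 0.76 & 1.10 & 0.33 & 2.4\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{table} gives the velocities just below the transition and near $0.8\,T_c$. The corrections are negligible at $g=0.1$. At the transition they lower $c_2/c_0$ by $7\%$ for $g=0.5$ and by $18\%$ for $g=1$. Most of this shift comes from the $h^2$ terms of the entropy. These terms are known exactly, but they enter the velocities at the same formal order as those neglected in Eqs.~\eqref{fn} and \eqref{K}. The entries for $g=1$, where $x\simeq1$, should therefore be regarded as estimates. The Gr\"uneisen parameter stays within $2\%$ of unity throughout the table.

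Above $T_c$ only the mode with velocity $c_s$ survives. The jumps at the transition are thus $c_1-c_s$ and $c_2$. The first equals $0.44\,c_0$, $0.17\,c_0$ and $0.11\,c_0$ for $g=0.1$, $0.5$ and $1$. It decreases with $g$ but does not disappear, and there is a general reason for this. Let $\delta=c_s^2-c_T^2=\Gamma^2\bar c_vT/m>0$. From Eq.~\eqref{landau} we have $\mathcal L(c_T^2)=-\delta c_T^2$ and $\mathcal L(c_s^2)=-\delta v^2$. Both are negative, so $c_2<c_T<c_s<c_1$ for any stable equation of state with $\Gamma\ne0$. The specific heat cancels in the product $\delta v^2$, and we obtain
\begin{equation}
(c_1^2-c_s^2)(c_s^2-c_2^2)=\frac{n_s}{n_n}\left(\frac{\Gamma T\bar s}m\right)^2 .
\end{equation}
It follows that
\begin{equation}\label{jump}
c_1^2-c_s^2>J\equiv\frac{n_s}{n_n}\left(\frac{\Gamma T\bar s}{mc_s}\right)^2,
\end{equation}
where $n_s/n_n=4/(\lambda_T^2n_c-4)$ at the transition. The thermal expansion coefficient $\alpha$ satisfies $\Gamma\alpha T=\delta/c_T^2$. In a nearly scale-invariant gas $\Gamma\simeq1$, so $\alpha T$ can become small through a small specific heat. Equation \eqref{jump} shows that this alone cannot close the jump, which requires $T\bar s/mc_s^2$ or $n_s/n_n$ to be small.

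A similar conclusion holds for the excitation of second sound by a density probe. The two modes contribute to the compressibility sum rule in the ratio $W_2/W_1=(c_1^2-c_T^2)/(c_T^2-c_2^2)$ \cite{Hu,Ota}. Since $(c_1^2-c_T^2)(c_T^2-c_2^2)=\delta c_T^2$, Eq.~\eqref{jump} gives
\begin{equation}\label{weight}
\frac{W_2}{W_1}=\frac{(c_1^2-c_T^2)^2}{\delta c_T^2}>\frac{(\delta+J)^2}{\delta c_T^2}\ge\frac{4J}{c_T^2}.
\end{equation}
Setting $J=0$ in the middle expression gives the bound $W_2/W_1\ge\kappa_T/\kappa_s-1$ of Ref.~\cite{Ota}, where $c_1\ge c_s$ was assumed. Equation \eqref{weight} is stronger, needs no such assumption, and its last member does not involve $\alpha$.

In Table~\ref{table} the ratio $W_2/W_1$ decreases with $g$, as found in Ref.~\cite{Ota}, but second sound still dominates the sum rule at $g=1$. Near $0.8\,T_c$ and for $g=0.5$ we find $4.6$, whereas Ref.~\cite{Ota} quotes about $2$. This difference is not due to the quantum corrections, since our leading-order value there is larger still, about $11$. It presumably comes from the integration constant of $f_P$, which is fixed here by Eqs.~\eqref{Psi} and \eqref{match}. Our results suggest that a density probe remains suitable for second sound at least up to $g\simeq1$, a range relevant to both atomic Bose gases and the molecular side of 2D Fermi gases. For a quasi-2D gas, $g$ should be evaluated from Eq.~\eqref{g} with the effective scattering length of Ref.~\cite{Petrov}, and $T$ must be small compared with the confinement frequency.

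In conclusion, we have extended the universal relations of the 2D Bose gas by one order in the coupling, and obtained both sound velocities, their jumps and their weights with relative error $O(g^2)$, up to logarithms. The corrections are expressed entirely through the known classical functions. They provide asymptotic benchmarks for nonperturbative methods such as that of Ref.~\cite{Rabahi}, which remain necessary for $g$ well above unity. We have also shown, at any coupling, that the jump of first sound and the weight of second sound are bounded from below by the entropy and the Gr\"uneisen parameter, however small the thermal expansion coefficient is.

Two questions remain open. At the next order the classical Hamiltonian acquires a $|\phi|^6$ term and quartic terms with gradients, whose expectation values are not among the tabulated functions and call for new simulations. Moreover, our results concern the limit of low frequency. Finite collision rates \cite{Ville} and the dynamics of vortex pairs \cite{Wu} modify the sound modes in a finite sample, and will have to be included in a comparison with experiment at the level of a few percent.

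\end{document}
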